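# Sharp Eulerian tests and rational cd-series for level posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg, Hetyei and Readdy proved that a level poset with a primitive matrix of order $n$ is Eulerian once its intervals of rank at most $2n^2-4n+6$ are. We show that the true threshold, for primitive and for all indecomposable matrices, is $n^2/4+O(n)$. For arbitrary matrices it is $\exp\big((1+o(1))\sqrt{(n\log n)/2}\big)$. We also show that every primitive level Eulerian matrix has trace $2$. Finally, we extend their rationality theorem for the $\mathbf{cd}$-series to all rational series, answering a question of theirs.

## 1. Previous results and new results

Let $M$ be a $0/1$ matrix of order $n$, and let $G$ be its digraph, with vertex set $V$. The *level poset* $P$ of $M$ is $V\times\mathbb Z$, with rank $\rho(v,i)=i$ and a cover $(u,i)\prec(v,i+1)$ for each edge $u\to v$.

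For a finite subset $X$ of a ranked poset put $\chi(X)=\sum_{z\in X}(-1)^{\rho(z)}$. Let $\lambda(M)$ be the least rank of an interval $[x,y]$ of $P$ with $x<y$ and $\chi[x,y]\ne0$. If there is no such interval, then $\lambda(M)=\infty$, and $P$ and $M$ are called *Eulerian*.

Let $L(n)$ be the largest finite value of $\lambda(M)$ over matrices of order at most $n$. This is the rank up to which intervals must be checked. Define $L_{\rm ind}(n)$ and $L_{\rm prim}(n)$ in the same way for indecomposable and primitive matrices.

The operator $\operatorname{Bin}$ replaces the nonzero entries of a matrix by $1$. The *index* $\gamma$ and *period* $d$ are the least positive integers with $\operatorname{Bin}(M^{k+d})=\operatorname{Bin}(M^k)$ for all $k\ge\gamma$.

**Previous results.** Ehrenborg, Hetyei and Readdy [EHR] proved two main finiteness theorems.

* *The finite test* [EHR, §4]. If $M$ is indecomposable and not Eulerian, then $\lambda(M)<2\gamma+4d$, and $\lambda(M)<2\gamma+2d$ for odd $d$. Hence $L_{\rm prim}(n)\le 2n^2-4n+6$. They remark that for general matrices it seems hard to do better than an exponential bound.
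* *Rationality* [EHR, Theorem 7.4]. The $\mathbf{ab}$-series of a level Eulerian poset is rational in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$.

In [EHR, §9] they ask whether every rational $\mathbf{ab}$-series expressible in $\mathbf c,\mathbf d$ is rational in $\mathbf c,\mathbf d$. They also ask whether the eigenvalues of $M$ carry information about Eulerianness.

Ehrenborg [E] later constructed two infinite families and gave sufficient conditions that handle the ranks from $2\gamma-2$ onward. I know of no later improvement of the general bounds, and no answer to these two questions.

**New results.**

**Theorem 1.** Both $L_{\rm prim}(n)$ and $L_{\rm ind}(n)$ equal $n^2/4+O(n)$.

**Theorem 2.** We have $\log L(n)\sim\sqrt{(n\log n)/2}$. Moreover, deciding whether a $0/1$ matrix is Eulerian is coNP-hard.

**Theorem 3.** A primitive Eulerian matrix has trace $2$ and index at most $n-1$. A primitive matrix is Eulerian if and only if it has trace $2$ and $\lambda(M)>2n-2$.

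Thus one condition on the eigenvalues turns the quadratic test into a linear one.

**Theorem 4.** Let $R$ be a commutative ring and $S\in R\langle\langle\mathbf c,\mathbf d\rangle\rangle$. If the expansion of $S$ is rational in $\mathbf a,\mathbf b$, then $S$ is rational in $\mathbf c,\mathbf d$. If $R$ is a field or a principal ideal domain, and the expansion has a linear representation of dimension $r$, then $S$ has one of dimension at most $r$.

The linear term in Theorem 1 is not determined here.

## 2. Three tools

Put $Z(t)=Z_M(t)=\sum_{k\ge0}\operatorname{Bin}(M^k)t^k$. We let $[x,y]=\emptyset$ when $x\not\le y$. The coefficient of $t^p$ in the $(u,v)$ entry of $Z(-t)Z(t)$ is $\chi[(u,0),(v,p)]$. So $\lambda(M)$ is the order of vanishing of $Z(-t)Z(t)-I$ at $t=0$.

**Lemma 5.** Every non-Eulerian matrix satisfies $\lambda(M)\le2\gamma+2d-2$.

*Proof.* The matrix $(1-t^d)Z(t)$ is a polynomial of degree at most $\gamma+d-1$. Therefore
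$$(1-t^d)(1-(-t)^d)\,\big(Z(-t)Z(t)-I\big)$$
is a nonzero polynomial of degree at most $2\gamma+2d-2$. Its order of vanishing is $\lambda(M)$. ∎

A ranked poset is *thin* if every interval of rank $2$ has exactly two middle elements. A digraph is thin if its level poset is. This means that each walk $u\to v\to w$ has a unique *flip* $u\to v'\to w$ with $v'\ne v$. If $G$ is not thin, then $\lambda(M)=2$.

Flipping one element of a maximal chain shows that an interval of a thin poset has at least two elements in each intermediate rank.

**Lemma 6.** Let $G$ be thin.

1. If some vertex has distance $k\ge 1$ from $u$, then at least two vertices have each distance $1,\dots,k-1$ from $u$. In particular, every finite distance is at most $n/2$.
2. A strong component that contains a cycle and has period $e$ has at least $2e$ vertices.
3. If $M$ is indecomposable and $g$ is the least cycle length, then $g\le n/2+1$ and $\gamma\le n/2+ng/(2d)$.

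*Proof.* (1) Flip the inner vertices of a shortest path one at a time. This gives $n\ge 1+2(k-1)+1$.

(2) A flip of a walk in the component stays in the component, and $v'$ lies in the same cyclic class as $v$.

(3) The bound on $g$ follows from (1). Choose $o$ on a cycle of length $g$. Let $c(v)\in\mathbb Z_d$ be the common residue of the lengths of walks from $o$ to $v$. Form the digraph on
$$\{(v,i)\in V\times\mathbb Z_g: i\equiv c(v)\bmod d\}$$
with edges $(u,i)\to(v,i+1)$ for $u\to v$. It is thin and has $ng/d$ vertices, all reachable from $(o,0)$.

By (1), every admissible residue modulo $g$ is attained by a walk from $o$ to $v$ of length at most $ng/(2d)$. Prepend a shortest path from $u$ to $o$ and copies of the $g$-cycle. This gives walks from $u$ to $v$ of every admissible length at least $\lfloor n/2\rfloor+\lfloor ng/(2d)\rfloor$. ∎

Part (3) is a thin version of the classical Dulmage–Mendelsohn bound. Our examples use the horizontal doubling of Bayer and Hetyei [BH]. The next lemma is a rank-by-rank form of their Möbius criterion for half-Eulerian posets. Here $J_k$ is the all-ones matrix of order $k$.

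**Lemma 7.** The number $\lambda(N\otimes J_2)$ is the least even $p>0$ such that the level poset of $N$ has an interval of rank $p$ with $\mu\neq0$.

*Proof.* Write $Z=Z_N(t)$ and $\bar Z=Z_N(-t)$. The matrix $Z_{N\otimes J_2}=I+(Z-I)\otimes J_2$ is conjugate, by a constant matrix, to $(2Z-I)\oplus I$. Also
$$(2\bar Z-I)(2Z-I)-I=2\bar Z\,(2I-Z^{-1}-\bar Z^{-1})\,Z.$$
The coefficients of $Z^{-1}$ are the values of the Möbius function $\mu$. Compare orders of vanishing. ∎

We will use the standard fact that $\mu=0$ on an interval of rank at least $2$ with only one atom or only one coatom.

## 3. Proof of Theorem 3

Let $M$ be primitive and Eulerian. Then $Z(t)$ is a polynomial matrix plus $J_n/(1-t)$. Since $J_n$ has rank one, $\det Z(t)=q(t)/(1-t)$ for a polynomial $q$ with $q(0)=1$.

The identity $Z(-t)Z(t)=I$ gives $q(t)q(-t)=1-t^2$, so $q=1\pm t$. If $q=1-t$, then $\det Z=1$ and $Z(t)=\operatorname{adj}Z(-t)$. This is impossible, because $Z(t)$ has a pole at $t=1$ and $Z(-t)$ does not. Hence
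$$\det Z(t)=\frac{1+t}{1-t}.$$
The coefficient of $t$ gives $\operatorname{tr}M=2$.

Now let $G$ be any thin, strongly connected digraph with two loops. If both loop vertices have distance at least $k\ge1$ from $u$, then Lemma 6(1) gives $n\ge1+2(k-1)+2$. So $u$ reaches a loop in at most $\lfloor(n-1)/2\rfloor$ steps. From there it reaches any vertex in at most $\lfloor n/2\rfloor$ further steps. Thus $\gamma\le n-1$.

The stated test follows from Lemma 5. ∎

## 4. Proof of Theorem 1

### 4.1 The lower bound

Let $m\ge4$ be even. Let $N$ be the matrix of Wielandt's digraph, which consists of the path $1\to2\to\dots\to m$ and the two *return edges* $m-1\to1$ and $m\to1$. Then $N\otimes J_2$ is primitive of order $2m$. We claim that
$$\lambda(N\otimes J_2)=p_0:=(m-1)^2+1 .$$

Only the vertex $m-1$ has two outgoing edges, and only the vertex $1$ has two incoming edges. By Lemma 7 it therefore suffices to consider $x=(m-1,0)$ and $y=(1,p)$. A walk from $x$ to $y$ that uses the two return edges $i$ and $j$ times satisfies
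$$p+m-2=i(m-1)+jm .$$

Suppose $p<p_0$. The left side is less than $m(m-1)$, so $p$ determines $(i,j)$. Hence, for $z\in[x,y]$, all walks from $x$ to $z$ use each return edge the same number of times.

If $z$ lies above two atoms, these walks use both return edges. Reordering the returns then shows that $z\ge w:=(1,m+1)$. Thus if $[x,y]$ has two atoms, $w$ is their join. The recursion for $\mu$ gives $\mu(x,y)=0$ unless $p\in\{1,m+1\}$, and both of these ranks are odd.

For the even rank $p=p_0$, the solutions are $(i,j)=(m,0)$ and $(0,m-1)$. The interval consists of two internally disjoint chains, so $\mu(x,y)=1$.

This proves the claim. Taking $m=2\lfloor n/4\rfloor$ gives $L_{\rm prim}(n)\ge n^2/4-O(n)$.

### 4.2 The upper bound

Let $M$ be indecomposable and not Eulerian. We may assume that $G$ is thin. If $d\ge2$, then Lemma 6 gives $\gamma\le n^2/8+O(n)$, and Lemma 5 gives $\lambda(M)\le n^2/4+O(n)$. The same conclusion holds if $d=1$ and $\gamma\le n^2/8+10n$. It remains to prove the following.

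**Proposition 8.** Let $n$ exceed a suitable absolute constant. If $G$ is thin and primitive with $\gamma>n^2/8+10n$, then $\lambda(M)\le (n+7)^2/4+30n$.

We first show that the cycle lengths are generated by two numbers $a,b$. We then pass to a $\mathbb Z^2$-periodic cover of $P$. Near rank $ab$, an interval of $P$ is the union of the images of two intervals of the cover, and their overlap violates the Euler relation.

#### Step 1. Two generators

This step follows the pattern of Lewin and Vitek's analysis of large exponents [LV].

By Lemma 6(3), $g>n/4$. Let $S$ be the additive monoid generated by the cycle lengths. It contains the length of every closed walk. Let $c(S)$ be the least integer such that $S$ contains all integers $\ge c(S)$.

A maximal family of vertex-disjoint cycles has at most three members. Between any two vertices there is a walk of length at most $4(n/2)+n=3n$ that goes around all of them. This walk meets every cycle, so any element of $S$ can be added to its length. Thus $\gamma\le c(S)+3n$, and
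$$c(S)>n^2/8+7n. \tag{1}$$

Let $\ell$ be a minimal generator of $S$. A closed walk of length $\ell$ cannot repeat a vertex. Take a cycle $v_0\dots v_{\ell-1}$, with cyclic indices, and let $v_i'$ be the flip of $v_i$. No $v_i'$ lies on the cycle. Also $v_i'\ne v_j'$ for distinct nonadjacent $i,j$, since these two flips can be made simultaneously.

Let $k$ be the number of indices with $v_i'=v_{i+1}'$. Then at least $2\ell-k$ vertices lie on cycles of length $\ell$. Each such index gives a detour $v_i\to v_i'\to v_{i+1}$, so $\ell,\ell+1,\dots,\ell+k\in S$. If $k\ge8$, then $c(S)\le\ell\lceil\ell/8\rceil\le n^2/8+n$, contrary to (1). Hence
$$\text{at least }2\ell-7\text{ vertices lie on $\ell$-cycles, and so }\ell\le(n+7)/2. \tag{2}$$

Suppose $S$ has at least three minimal generators. Their residues modulo $g$ are distinct. They form a generating set $R\subseteq\mathbb Z_g$ with $0\in R$ and $|R|\ge3$. Put $j=\lfloor g/2\rfloor$, and let $H$ be the stabilizer of the $j$-fold sumset $jR$. Kneser's theorem [K] states that
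$$|jR|\ge |H|+j\,(|R+H|-|H|).$$
If $H\neq\mathbb Z_g$, then $|R+H|-|H|\ge2$, so $|jR|\ge2j+1\ge g$. In all cases, therefore, $jR=\mathbb Z_g$. By (2), $c(S)\le j(n+7)/2\le(n+7)^2/8$, contrary to (1).

Thus $S$ has exactly two minimal generators $a,b$, and they are coprime. Name them so that **$a$ is odd**. Since $c(S)=(a-1)(b-1)$, we have
$$\frac n4<a,b\le\frac{n+7}2,\qquad ab>\frac{n^2}8+7n,\qquad 2a+b\ge\sqrt{8ab}>n+2. \tag{3}$$
In particular $2a+2b-14>n$. By (2), some vertex $o$ lies on both an $a$-cycle and a $b$-cycle.

#### Step 2. The cover

Each $s\in S$ with $s<ab$ is uniquely $ia+jb$ with $i,j\ge0$. Write $\tau(s)=(i,j)$. The map $\tau$ is additive on sums less than $ab$.

Put $p_v=\operatorname{dist}(o,v)$ and $q_v=\operatorname{dist}(v,o)$. For a walk $W$ from $u$ to $v$ of length $|W|\le n$, define
$$h(W)=\tau(p_u+|W|+q_v)-\tau(p_v+q_v)\in\mathbb Z^2 .$$
If $W=W_1W_2$ is split at $w$, then
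$$(p_u+|W|+q_v)+(p_w+q_w)=(p_u+|W_1|+q_w)+(p_w+|W_2|+q_v)\le3n<ab.$$
Hence $h(W)=h(W_1)+h(W_2)$, and $h$ extends additively to all walks. Every cycle $C$ satisfies $h(C)=\tau(|C|)\in\mathbb N^2$.

Let $\tilde P=V\times\mathbb Z^2$, with covers $(u,m)\prec(v,m+h(u\to v))$ and rank
$$\rho(v,(i,j))=p_v+ia+jb.$$
This poset is thin, because a flip does not change $h$. The group $\mathbb Z^2$ acts by translations $z\mapsto z+(i,j)$.

The map $\pi:\tilde P\to P$, $(v,m)\mapsto(v,\rho(v,m))$, preserves rank. Its fibers are the orbits of translation by $(-b,a)$. Saturated chains lift from any lift of their starting point, so
$$[\pi x,\pi y]=\bigcup_{l\in\mathbb Z}\pi\,[x,\;y+l(-b,a)]. \tag{4}$$

Write $o_{ij}=(o,(i,j))$. Then $o_{ij}\le o_{i'j'}$ if and only if $i\le i'$ and $j\le j'$. For $z\in\tilde P$ define four integers:

* $\alpha^-(z)$ is the largest $i$, and $\beta^-(z)$ the largest $j$, occurring among the $o_{ij}\le z$.
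* $\alpha^+(z)$ is the smallest $i$, and $\beta^+(z)$ the smallest $j$, occurring among the $o_{ij}\ge z$.

Deleting a cycle from a walk increases neither coordinate of $h$. So each extremum exists and is attained by a path of length less than $n$. The four functions are order-preserving, with $\alpha^-\le\alpha^+$ and $\beta^-\le\beta^+$. Translation by $(i,j)$ adds $i$ to $\alpha^\pm$ and $j$ to $\beta^\pm$.

**Comparison rule.** If $\alpha^+(x)\le\alpha^-(y)$ and $\beta^-(x)+14\le\beta^-(y)$, then $x\le y$. The same holds with $\alpha$ and $\beta$ exchanged.

To prove it, suppose that $o_{ij}\le z\le o_{i'j'}$ via two paths of length less than $n$. Then $(i'-i)a+(j'-j)b<2n$, so both differences lie in $[0,7]$ by (3). Consequently $x$ is below some $o_{ij}$ with $i=\alpha^+(x)$ and $j\le\beta^-(x)+7$. Likewise $y$ is above some $o_{i'j'}$ with $i'=\alpha^-(y)$ and $j'\ge\beta^+(y)-7$. The hypotheses give $o_{ij}\le o_{i'j'}$, as required.

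#### Step 3. A rank with two elements

Define
$$A=\{z:\beta^-(z)=\beta^+(z)=0\},\qquad B=\{z:\alpha^-(z)=\alpha^+(z)=0\},\qquad X=A\cap B.$$
These sets are order-convex. The set $A$ is invariant under $(1,0)$, and $B$ is invariant under $(0,1)$. The set $X$ contains $o_{00}$ and at most one lift of each vertex. By the comparison rule, $X\subseteq[o_{0,-14},o_{0,14}]$. Thus $|\rho|\le14b$ on $X$.

Write $A_r$ for the set of elements of $A$ of rank $r$. Each element of $A$ lies in $[o_{-k,0},o_{k,0}]\subseteq A$ for large $k$. Thinness gives:
$$\text{if }z\in A\text{ and }r\ne\rho(z),\text{ then }z\text{ is comparable with at least two elements of }A_r. \tag{5}$$
In particular every rank of $A$ has at least two elements. The same holds for $B$.

Call a rank *interior* if it lies strictly between the least and greatest ranks of $X$.

**Claim A.** Some interior rank $r$ has $|A_r|=2$.

*Proof.* Suppose not, and let $s$ be the number of interior ranks. Let $V_A$ and $V_B$ be the sets of vertices having a lift in $A$ and in $B$. The lifts in $A$ of a vertex of $V_A$ form one orbit under $(1,0)$. Hence $|V_A|=\sum_{r\bmod a}|A_r|$, and similarly $|V_B|=\sum_{r\bmod b}|B_r|$.

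We show that $|A_r|\ge2+k$ if the class of $r$ modulo $a$ contains $k$ interior ranks. This is clear for $k\le1$.

If $k\ge2$, then $s>a$. Since $|V_A|\le n<4a$, some interior rank of $A$ has at most three elements. By (5), one of these lies between a lowest and a highest element of $X$. Convexity and thinness now give at least two elements of $X$ in every interior rank. Distinct elements of $X$ lift distinct vertices, so $|A_r|\ge2k\ge2+k$.

Summing over the classes gives $|V_A|\ge2a+s$.

A vertex of $V_A\cap V_B$ has a lift in $X$, and the ranks of $X$ meet at most $s+2$ classes modulo $b$. Therefore
$$|V_B\setminus V_A|\ge\max\{0,\,2(b-s-2)\}\ge b-s-2.$$
It follows that $n\ge2a+b-2$, contrary to (3). ∎

#### Step 4. The Euler relation fails

Assume, for a contradiction, that $\lambda(M)>ab+30n$.

Let $x,y\in X$ and $0\le i,j\le30$. Monotonicity of $\alpha^-$ and $\beta^-$ shows that only $l=0$ can contribute to (4) for the pair $x$, $y+(i,j)$. It also shows that $\pi$ is injective on $[x,y+(i,j)]$. The rank difference is $O(n)$, so
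$$\chi[x,y+(i,j)]=0\qquad\text{whenever } x\ne y+(i,j). \tag{6}$$

**Claim B.** For $x,y\in X$, $k\in\{0,1\}$ and $m\ge28$,
$$\chi[x,y+(k,m)]=\chi[x,y+(m,k)]=0.$$

*Proof.* The interval $I_m=[x,y+(k,m)]$ lies in $T=\{z:\alpha^-(z)\ge0,\ \alpha^+(z)\le k\}$. By the comparison rule, an element $z\in T$ is above $x$ if $\beta^-(z)\ge14$, and below $y+(k,m)$ if $\beta^-(z)\le m-14$. Hence $I_{m+2}$ is the disjoint union of
$$\{z\in I_m:\beta^-(z)\le13\},\quad \{z\in T:\beta^-(z)\in\{14,15\}\},\quad \{z\in I_m:\beta^-(z)\ge14\}+(0,2).$$
So $\chi(I_{m+2})-\chi(I_m)$ does not depend on $m\ge28$. By (6), $\chi(I_m)=0$ for $m=28,29,30$, and hence for all $m\ge28$. Exchanging the coordinates gives the other identity. ∎

For $x,y\in X$ and $k\in\{0,1\}$, put
$$U_k(x)=\{z\in A: z\ge x,\ \alpha^+(z)\le k\},\qquad D_k(y)=\{z\in A:\alpha^-(z)\ge0,\ z\le y+(k,0)\}.$$

**Claim C.** These sets are finite, and
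$$\chi(U_k(x))+(-1)^{ab}\chi(D_k(y))=0. \tag{7}$$

*Proof.* Let $K=[x,y+(b+k,0)]\subseteq A$ and $K'=[x,y+(k,a)]$. Their top elements have the same image in $P$, and no other lift of that image lies above $x$. By (4), $\pi K\cup\pi K'$ is an interval of $P$. Its rank is positive and at most $ab+a+28b<\lambda(M)$, so it has $\chi=0$.

The map $\pi$ is injective on $K$, where $\beta^-=0$, and on $K'$, where $\alpha^-\in\{0,1\}$. Claim B and inclusion–exclusion give $\chi(\pi K\cap\pi K')=0$.

We now identify this intersection. If $z\in K$ and $z+l(-b,a)\in K'$, then the range of $\beta^-$ forces $l\in\{0,1\}$.

* For $l=0$, these elements $z$ form $U_k(x)$. Monotonicity shows that they lie in $U_k(x)$. Conversely, the comparison rule puts every element of $U_k(x)$ below both top elements.
* For $l=1$, they form $D_k(y)+(b,0)$. Indeed, write $z=w+(b,0)$. The two upper bounds both say that $w\le y+(k,0)$. The relation $x\le w+(0,a)$ forces $\alpha^-(w)\ge0$. Conversely, for $w\in D_k(y)$, the comparison rule puts $x$ below both $w+(b,0)$ and $w+(0,a)$.

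These two subsets of $K$ are disjoint, since $\alpha^-\le1$ on the first and $\alpha^-\ge b$ on the second. Translation by $(b,0)$ adds $ab$ to the rank. This proves (7). ∎

We have $U_0(x)=\{z\in X:z\ge x\}$. By (7), $\chi(U_0(x))$ does not depend on $x$. Taking $x$ maximal in $X$ shows that
$$\chi(U_0(x))=\pm1\qquad\text{for every }x\in X. \tag{8}$$

Take $r$ from Claim A, and choose $x,y\in X$ with $\rho(x)<r<\rho(y)$. Put $y_k=y+(k,0)$ for $k\in\{0,1\}$. By (5), every element of $A$ of rank at least $r$ is above $x$. Likewise, every element of $A$ of rank at most $r+ka$ is below $y_k$.

Both $U_k(x)$ and $D_k(y)$ contain $[x,y_k]$, which has $\chi=0$ by (6). The preceding paragraph gives
$$U_k(x)\setminus[x,y_k]=\{z\in A:\alpha^+(z)\le0,\ z\not\le y\}+(k,0),$$
$$D_k(y)\setminus[x,y_k]=\{z\in A:\alpha^-(z)\ge0,\ z\not\ge x\}.$$
Since $a$ is odd, the first identity gives $\chi(U_1(x))=-\chi(U_0(x))$. The second gives $\chi(D_1(y))=\chi(D_0(y))$, so $\chi(U_1(x))=\chi(U_0(x))$ by (7). Hence $\chi(U_0(x))=0$, contradicting (8).

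Thus $\lambda(M)\le ab+30n$. Together with (3), this proves Proposition 8 and Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\Lambda(m)$ be the largest least common multiple of positive integers with sum at most $m$. Landau [La] proved that $\log\Lambda(m)\sim\sqrt{m\log m}$.

**Upper bound.** We may assume that $G$ is thin. The period $d$ is the least common multiple of the periods of the strong components that contain cycles. So Lemma 6(2) gives $d\le\Lambda(n/2)$. Every $0/1$ matrix has $\gamma\le(n-1)^2+1$ by a theorem of Schwarz [S]. Lemma 5 now gives
$$L(n)\le2\Lambda(n/2)+2n^2 .$$

**A construction.** Fix $k\geq1$, integers $q_1,\dots,q_k\ge2$, and subsets $R_j\subseteq\mathbb Z_{q_j}$. Take a directed cycle $C_j$ on $\mathbb Z_{q_j}$ for each $j$, and three directed cycles $D,E_1,E_2$ on copies of $\mathbb Z_2$. Call vertex $0$ of each cycle its *entry*. Add vertices $s,u,w,e_1,\dots,e_k,f_1,f_2$ and the following connections:

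* edges $s\to u$, $s\to f_i$ and $u\to e_j$;
* an edge from $e_j$ to the entry of $C_j$;
* a path of length two from each $e_j$ to the entry of $D$;
* a path of length two from each $f_i$ to each of the entries of $E_1$ and $E_2$;
* edges to $w$ from the vertices of $R_j\subseteq C_j$ and from the entries of $D,E_1,E_2$.

Each path of length two has its own new middle vertex. The resulting matrix $N$ has order $\sum q_j+2k+15$. A walk from $s$ to $w$ of length $p$ exists

* through $C_j$ exactly when $p\ge4$ and $(p-4)\bmod q_j\in R_j$;
* through $D$ exactly when $p\ge5$ is odd;
* through $E_i$ exactly when $p\ge4$ is even.

**Lemma 9.** The number $\lambda(N\otimes J_2)$ is the least even $p\ge4$ such that $(p-4)\bmod q_j\notin R_j$ for every $j$. It is $\infty$ if there is no such $p$.

*Proof.* By Lemma 7, we need only examine intervals of even rank with at least two atoms and two coatoms.

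Suppose the top is not at $w$. From a given starting vertex, all walks that first arrive at a given entry have the same length. So two coatoms can occur only at such a first arrival. The possibilities are $u$ to $D$ and $s$ to $E_i$, both of rank $3$, and $s$ to $D$, which has one atom. None of these contributes.

Now suppose the top is at $w$ and the rank is even. Unless the bottom is at $u$ or $s$, the interval is a chain.

If the bottom is at $u$, the routes through $D$ are present. The possibly nonzero Möbius values below the top are $1$ at the bottom, $-1$ at each of the $k$ atoms, and $k-1$ at the first arrival in $D$. They sum to zero, so $\mu=0$.

If the bottom is at $s$, the routes through $E_1,E_2$ are present and those through $D$ are absent. The nonzero values below the top are $1$ at the bottom, $-1$ at each $f_i$, $+1$ at the first arrival in each $E_i$, and $-1$ at $u$ if $u$ occurs. Hence $\mu\ne0$ exactly when $u$ does not occur, that is, when no route through any $C_j$ is present. ∎

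**Lower bound.** Choose powers $q_j$ of distinct primes with $\sum q_j\le m$ and $\prod q_j=\Lambda(m)$. Then $k\le\sqrt{2m}$. Take $R_j=\mathbb Z_{q_j}\setminus\{-2\}$. Lemma 9 gives a matrix of order at most $2m+O(\sqrt m)$ with
$$\lambda=\operatorname{lcm}(2,q_1,\dots,q_k)+2>\Lambda(m).$$
Hence $L(n)\ge\Lambda(n/2-O(\sqrt n))$. Landau's theorem and the upper bound give the asymptotic formula.

**Hardness.** We use the Chinese remainder encoding of Stockmeyer and Meyer [SM]. Given a 3-CNF formula, assign the first odd primes to its variables. An integer encodes the assignment in which a variable is true exactly when its prime divides that integer. The even nonnegative integers encode all assignments.

Let $q_j$ be the product of the primes in clause $j$, and let $R_j$ be the set of residues that falsify the clause. The matrix $N\otimes J_2$ is computable in polynomial time. By Lemma 9, it is Eulerian exactly when the formula is unsatisfiable. ∎

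## 6. Proof of Theorem 4

For a letter $x$, the left quotient $x^{-1}f$ is the series whose coefficient at a word $w$ is the coefficient of $f$ at $xw$. We use the following form of Schützenberger's theorem [BR, Chapter 1]. A series is rational if and only if it has a linear representation. It has one of dimension at most $r$ if and only if it lies in a module generated by $r$ series and stable under left quotients.

Let $\varphi$ denote the substitution $\mathbf c=\mathbf a+\mathbf b$, $\mathbf d=\mathbf{ab}+\mathbf{ba}$. Write a $\mathbf{cd}$-series as $X=X_0+\mathbf cX_c+\mathbf dX_d$ with $X_0$ constant, so that $X_c$ and $X_d$ are its left quotients. For $\mathbf{cd}$-series $X,Y$ and $f=\varphi X+\mathbf b\,\varphi Y$, we have
$$\mathbf a^{-1}f=\varphi X_c+\mathbf b\,\varphi X_d,\qquad \mathbf b^{-1}f=\varphi X_c+\mathbf a\,\varphi X_d+\varphi Y. \tag{9}$$

The map $(X,Y)\mapsto f$ is injective. We check this by induction on the degree of homogeneous components, where $\deg\mathbf d=2$. Degree zero is trivial. If $f=0$ in positive degree, the first identity in (9) and induction give $X_c=X_d=0$. Then $X=0$ and $\varphi Y=0$, so $Y=0$ by induction. This argument works with coefficients in any abelian group. We now omit $\varphi$.

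First let $R$ be Noetherian. Let $W$ be a stable module of $\mathbf{ab}$-series that contains $S$ and has $r$ generators. Put
$$W_1=\{X+\mathbf bY\in W:\ X,Y\text{ are }\mathbf{cd}\text{-series and }Y\in W\}.$$
Let $W'$ be the image of $W_1$ under the well-defined linear map $X+\mathbf bY\mapsto X$. Then $S\in W'$.

If $f=X+\mathbf bY\in W_1$, then (9) gives
$$(\mathbf a-\mathbf b)X_d=\mathbf b^{-1}f-\mathbf a^{-1}f-Y\in W.$$
Applying $\mathbf a^{-1}$ shows that $X_d\in W$. Hence both $X_d$ and $\mathbf a^{-1}f=X_c+\mathbf bX_d$ belong to $W_1$. So $X_c,X_d\in W'$, and $W'$ is stable under left quotients by $\mathbf c$ and $\mathbf d$.

The module $W'$ is a quotient of a submodule of $W$. It is therefore finitely generated, and over a field or principal ideal domain it needs at most $r$ generators. This proves both assertions for Noetherian rings.

For arbitrary $R$, let $R_0$ be the subring generated by the entries of a linear representation of the expansion of $S$. This ring is Noetherian. Injectivity with coefficients in the abelian group $R/R_0$ shows that the $\mathbf{cd}$-coefficients of $S$ lie in $R_0$. Apply the Noetherian case to $R_0$. ∎

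The dimension bound is attained by $\mathbf c^{r-1}$, whose minimal dimension is $r$ in both alphabets.
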